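\documentclass[9pt,article,twocolumn]{IEEEtran}

\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\ef}{\mathbb{F}}
\newcommand{\zZ}{\mathbb{Z}}
\newcommand{\qQ}{\mathbb{Q}}
\newcommand{\tr}{\textup{Tr}}
\newcommand{\ga}{\gamma}
\newcommand{\PP}{\mathfrak{P}}
\newenvironment{pf}{\par\noindent{\it Proof:}\ }{\hfill$\Box$\par\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{A classification of hyper-bent functions in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We classify the hyper-bent functions on $\ef_{p^n}$, with values in $\ef_p$ or in any vector space over $\ef_p$, for all primes $p\geq(48n)^{6n}$. They are exactly the functions obtained from the Desarguesian spread by Dillon's construction. For every $p\geq 11$ we show that hyper-bent functions exist only when $n$ is even. We also construct hyper-bent functions that are not of Dillon type for infinitely many $p$, so the lower bound on $p$ in the classification has to grow with $n$.
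\end{abstract}

\begin{IEEEkeywords}
bent function, hyper-bent function, partial spread, pure Gauss sum, Stickelberger's theorem
\end{IEEEkeywords}

\section{Introduction}
A function $g$ from a finite field $\ef_q$ to its prime field $\ef_p$ is bent if all its Walsh coefficients have modulus $\sqrt q$ \cite{ksw}. It is hyper-bent if $g(x^t)$ is bent for every positive integer $t$ coprime to $q-1$. A function $f:\ef_q\to\ef_p^k$ is hyper-bent if all its components $u\cdot f$, $0\ne u\in\ef_p^k$, are hyper-bent. Youssef and Gong \cite{yg} introduced these functions, for $p=2$, as the ones that best resist approximation by traces of bijective monomials. A general reference is \cite{mes}.

Much of the work on hyper-bent functions, for instance \cite{chg,mpr}, concerns explicit polynomials inside the class found in \cite{yg}. The basic classification problem is to decide whether there is anything outside that class. In this note we solve the problem for every extension degree once the characteristic exceeds an explicit bound.

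The following notation is in force in all sections.
\begin{quote}
{\it $p$ is a prime, $q=p^n$, and $\ga$ is a primitive element of $\ef_q$. We put $\zeta=e^{2\pi i/p}$ and $M=(p-1)n/2$. When $n$ is even, we write $n=2m$ and $Q=p^m$, so that $\ef_Q^*=\langle\ga^{Q+1}\rangle$. All hyper-bent functions are normalized to vanish at $0$.}
\end{quote}

Let $n=2m$ and $1\le k\le m$. We say that $f:\ef_q\to\ef_p^k$ is of {\it Dillon type} if $f(0)=0$, $f$ is constant on each of the $Q+1$ cosets of $\ef_Q^*$ in $\ef_q^*$, and each nonzero value is taken on exactly $Q/p^k$ cosets. The components of such a function are bent, by Dillon \cite{dillon} and Nyberg \cite{nyberg}. Since $x\mapsto x^t$ permutes the cosets, one has the following result.

\begin{thm}\label{known}
Every function of Dillon type is hyper-bent.
\end{thm}

\vspace{6pt}
Carlet and Gaborit \cite{cg} identified the functions of Youssef and Gong with Dillon's. The closest earlier work on the converse is that of Kuzmin, Markov, Nechaev and Shishkov \cite{kmns}. They obtained restrictions on the exponents of a binary hyper-bent function and deduced the converse for some special $m$, for example when $m>2$ and $2^m-1$ is prime. They also found other hyper-bent functions on $\ef_{16}$, and asked whether there are further exceptions. Functions with values in a larger field of characteristic $2$ are studied in \cite{kmnss}. For odd $p$ we know of no classification, and of no result that excludes odd $n$, where bent functions are plentiful.

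To state our result we need one definition. Call a divisor $N>1$ of $q-1$ {\it pure} if
\begin{equation}\label{pure}
\sum_{i=0}^{n-1}\left\{\frac{ap^i}{N}\right\}=\frac n2\quad\text{whenever }\gcd(a,N)=1,
\end{equation}
where $\{\cdot\}$ is the fractional part. For even $n$, let $\Lambda(q)$ be the least common multiple of the pure divisors of $q-1$ that do not divide $Q+1$, with $\Lambda(q)=1$ if there are none. Put $A(q)=\gcd(\Lambda(q),Q+1)$.

\begin{thm}\label{main}
Let $p\geq 11$, and let $f:\ef_q\to\ef_p^k$ be hyper-bent. Then

(1) $n$ is even and $k\le n/2$;

(2) if $p^k\geq A(q)$, then $f$ is of Dillon type;

(3) if $p\geq(48n)^{6n}$, then $f$ is of Dillon type.
\end{thm}

\vspace{6pt}
By Theorem \ref{known}, condition (1) is also sufficient for existence. When (1) holds together with the hypothesis of (2) or (3), the number of hyper-bent functions is therefore
\[
\frac{(Q+1)!}{(w+1)!\,(w!)^{p^k-1}},\qquad w=Q/p^k.
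\]
Our second result shows that the hypotheses in (2) and (3) cannot be dropped.

\begin{thm}\label{exotic}
Let $p\equiv1\pmod 4$ be a primitive root modulo $25$. Let $k,e$ be positive integers with $2\cdot5^e>p^k$, and let $n=4\cdot5^{e-1}$. Then there is a hyper-bent function $f:\ef_q\to\ef_p^k$ that is not of Dillon type.
\end{thm}

\vspace{6pt}
The smallest instance is $p=13$, $k=1$, $n=20$. Taking $k=1$ and $e$ minimal gives $n\le 2p$, so the bound in Theorem \ref{main}(3) must grow at least linearly along a sequence of degrees $n$.

\section{Preliminaries}
We collect here the facts that the proofs rely on. From now on $p$ is odd.

\subsection{Exponents and periods}
Each function $h:\ef_q^*\to\ef_q$ has a unique expansion $h(x)=\sum_{j\in\zZ_{q-1}}c_jx^j$. We call $j$ an {\it exponent} of $h$ if $c_j\neq0$. The {\it order} of $j$ is its order in the additive group $\zZ_{q-1}$. The elements with the same order as $j$ are the products $jt$ with $\gcd(t,q-1)=1$. The exponents of a function on $\ef_q$ are, by definition, those of its restriction to $\ef_q^*$.

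For any function $h$ on $\ef_q^*$ we write $h[z]=h(\ga^z)$, $z\in\zZ$. We say that $h$ has {\it period} $P$ if $h[z+P]=h[z]$ for all $z$. The monomial $x^j$ has period $P$ exactly when the order of $j$ divides $P$.

\subsection{Gauss sums and valuations}
Let $\tr$ be the trace from $\ef_q$ to $\ef_p$, and $\psi(x)=\zeta^{\tr(x)}$. The Walsh coefficients of $g:\ef_q\to\ef_p$ are
\[
W_g(b)=\sum_{x\in\ef_q}\zeta^{g(x)}\psi(bx),\qquad b\in\ef_q.
\]
They satisfy Parseval's identity $\sum_b|W_g(b)|^2=q^2$.

Fix a prime ideal $\PP$ over $p$ in the field of $p(q-1)$-th roots of unity, and let $\nu$ be its valuation. Thus $\nu(\zeta-1)=1$ and $\nu(q)=2M$. The only prime of $\zZ[\zeta]$ over $p$ is $(\zeta-1)$, and it is fixed by complex conjugation. Hence
\begin{equation}\label{val}
\nu(W_g(b))=M\quad\text{for all }b,\text{ if $g$ is bent.}
\end{equation}

Let $T$ be the character of $\ef_q^*$ with $T(x)\equiv x\pmod\PP$, and put $G(\chi)=\sum_{x\ne0}\chi(x)\psi(x)$. For $j\not\equiv 0\pmod{q-1}$, let $s(j)$ be the sum of the base $p$ digits of the least positive residue of $j$. Then
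\[
s(j)=(p-1)\sum_{i=0}^{n-1}\left\{\frac{jp^i}{q-1}\right\}.
\]
We also have $s(j)+s(-j)=2M$ and $s(j)\equiv j\pmod{p-1}$. Stickelberger's theorem \cite[Chapter 11]{bew} states that
\begin{equation}\label{stick}
\nu\big(G(T^{-j})\big)=s(j).
\end{equation}
We shall also use Kronecker's theorem that an algebraic integer whose conjugates all have modulus $1$ is a root of unity.

\subsection{Pure divisors and Dirichlet characters}
By the formula for $s(j)$, a divisor $N>1$ of $q-1$ is pure if and only if $s(j)=M$ for every $j$ of order $N$. These $N$ are the orders of the pure Gauss sums of Evans \cite{evans} and Aoki \cite{aoki}. We call $N$ {\it semiprimitive} if $-1$ is a power of $p$ modulo $N$. A semiprimitive $N>1$ is pure, because multiplication by $-1$ then permutes the terms of \eqref{pure}. Divisors of a semiprimitive number are semiprimitive.

Suppose that $n=2m$, and that $N\mid q-1$ is semiprimitive with $N>2$. The order of $p$ modulo $N$ is $2t$, where $t\mid m$ and $p^t\equiv-1\pmod N$. Thus $Q\equiv\pm1\pmod N$, and
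\begin{equation}\label{semi}
N\mid Q+1\quad\text{or}\quad\gcd(N,Q+1)\le2.
\end{equation}

Let $\theta$ be an odd Dirichlet character modulo $N$, induced by the primitive character $\theta^*$. Then
\begin{equation}\label{bern}
\sum_{a\in\zZ_N^*}\theta(a)\left\{\frac aN\right\}=B_{1,\theta^*}\prod_{\ell\mid N}\big(1-\theta^*(\ell)\big),
\end{equation}
where $\ell$ runs over primes, and the generalized Bernoulli number $B_{1,\theta^*}$ is nonzero. See \cite[Chapter 4]{wash}.

\section{Proof of the main results}
\noindent{\bf Proof of Theorem \ref{main}:} Let $p\ge11$, let $f$ be hyper-bent, and let $g$ denote an arbitrary component of $f$. We first turn \eqref{val} into equalities between digit sums, and then read off the structure of $f$ from them.

The first lemma is a degree bound, applied to all decimations at once. For $r=1$ the degree bound is Hou's \cite{hou}, and its use for binary hyper-bent functions goes back to \cite{cg,kmns}. A related bound for planar functions is derived from Stickelberger's theorem in \cite{bb}.

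\begin{lem}\label{digits}
Let $1\le r\le p-2$, and let $j\ne0$ be an exponent of $g^r$. Then $|s(jt)-M|\le r$ for every $t$ coprime to $q-1$. Moreover, $0$ is not an exponent of $g$ or $g^2$.
\end{lem}
\begin{pf}
Put $H(x)=(\zeta^{g(x)}-1)^r$ and $\widehat H(b)=\sum_xH(x)\psi(bx)$. The function $H$ is an integral combination of $1,\zeta^g,\dots,\zeta^{rg}$, and $g,2g,\dots,rg$ are bent. So $\nu(\widehat H(b))\geq M$ for all $b$, by \eqref{val}. Note that $H(0)=0$.

Write $g^r=\sum_jc_jx^j$ on $\ef_q^*$, and let $a_j=\sum_{x\ne0}H(x)T^{-j}(x)$. Then
\[
\frac{a_j}{(\zeta-1)^r}\equiv\sum_{x\neq0}g(x)^rx^{-j}=-c_j\pmod\PP,
\]
so $\nu(a_j)=r$ whenever $c_j\ne0$. As $a_0=\widehat H(0)$ and $M\ge5$, we get $c_0=0$ for $r\le2$. For $j\neq0$ we have
\[
\sum_{b\ne0}\widehat H(b)T^j(b)=a_jG(T^j).
\]
If $c_j\neq0$, then \eqref{stick} gives $r+s(-j)\geq M$, that is, $s(j)\le M+r$.

The same argument applies to $g(x^t)$, whose $r$-th power has the exponent $jt$. Hence $s(jt)\le M+r$. Replacing $t$ by $-t$ modulo $q-1$ gives $s(jt)\geq M-r$.
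\end{pf}

\begin{lem}\label{purity}
The degree $n$ is even, and $g(\lambda x)=g(x)$ for all $\lambda\in\ef_p^*$. For $1\le r\le p-2$, every nonzero exponent of $g^r$ has pure order.
\end{lem}
\begin{pf}
Let $j$ be an exponent of $g$, and $\epsilon=s(j)-M\in\{0,\pm1\}$. Any $t$ coprime to $q-1$ is odd, and $p-1$ divides $2M$. Therefore
\[
s(jt)-M\equiv(j-M)t\equiv\epsilon t\pmod{p-1}.
\]
Since $p\geq11$, there is a unit other than $\pm1$ modulo $p-1$, and it lifts to a unit $t$ modulo $q-1$. For this $t$, Lemma \ref{digits} forces $\epsilon=0$. So all exponents of $g$ are congruent to $M$ modulo $p-1$, and all exponents of $g^2$ are divisible by $p-1$.

The function $g^2$ is not zero, so it has an exponent $j'$, and $j'\neq0$. Then $s(j')$ is a multiple of $p-1$ at distance at most $2$ from $M$. If $n$ were odd, that distance would be at least $(p-1)/2\geq5$. Thus $n$ is even and $p-1$ divides $M$.

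It follows that every exponent of $g$ is divisible by $p-1$, whence $g(\lambda x)=g(x)$. Finally, if $j\neq 0$ is an exponent of $g^r$, then $s(jt)-M$ is a multiple of $p-1$ of absolute value at most $r<p-1$. So it vanishes for every unit $t$.
\end{pf}

\begin{lem}\label{values}
We have $k\le m$, and $f$ takes each nonzero value exactly $(q-Q)/p^k$ times.
\end{lem}
\begin{pf}
By \eqref{val}, $\eta=W_g(0)/Q$ lies in $\zZ[\zeta]$. All its conjugates have modulus $1$, so it is a root of unity. As $g$ is constant on the cosets of $\ef_p^*$, we have $W_g(0)\equiv1\pmod{p-1}$, and so $\eta\equiv1\pmod{p-1}$. The algebraic integer $(\eta-1)/(p-1)$ has all its conjugates of modulus less than $1$, hence is zero. Thus $W_g(0)=Q$ for every component $g$. For $c\ne0$ we obtain
\[
|f^{-1}(c)|=\frac1{p^k}\Big(q+Q\sum_{u\neq0}\zeta^{-u\cdot c}\Big)=\frac{q-Q}{p^k}.
\]
This is an integer only if $k\le m$.
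\end{pf}

This proves (1). By Lemma \ref{values}, $f$ is of Dillon type as soon as it has period $Q+1$.

\begin{lem}\label{period}
Let $\Lambda$ be a divisor of $q-1$ such that, for each component $g$, the order of each exponent of $g$ and of $g^2$ divides $Q+1$ or $\Lambda$. Put $A=\gcd(\Lambda,Q+1)$. If $p^k\geq A$, then $f$ has period $Q+1$.
\end{lem}
\begin{pf}
Each of $g$ and $g^2$ is the sum of a function of period $Q+1$ and a function of period $\Lambda$. So for $z\in\zZ$, $a\in(Q+1)\zZ$ and $b\in\Lambda\zZ$, the identity
\begin{equation}\label{square}
h[z+a+b]=h[z+a]+h[z+b]-h[z]
\end{equation}
holds for $h=g$ and $h=g^2$, and hence also for $h=f$. Squaring the identity for $g$ and subtracting the one for $g^2$ gives
\[
2\,(g[z+a]-g[z])\,(g[z+b]-g[z])=0.
\]
This holds for all components $g$, and $\ef_p^k$ is not the union of two proper subspaces. Therefore $f[z+a]=f[z]$ or $f[z+b]=f[z]$.

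Fix $z$. Then either $f[z+a]=f[z]$ for all $a$, or $f[z+b]=f[z]$ for all $b$. The integers $z+a+b$ fill out the residue class of $z$ modulo $A$. By \eqref{square}, the restriction of $f$ to this class has period $Q+1$ in the first case, and period $\Lambda$ in the second.

Let $X\subseteq\zZ_{q-1}$ be the union of the classes modulo $A$ on which $f$ does not have period $Q+1$. For $c\neq0$, let $n_c$ be the number of $z\in X$ with $f[z]=c$. As $f$ has period $\Lambda$ on $X$, the number $n_c$ is divisible by $(q-1)/\Lambda$. The total number of solutions of $f[z]=c$ is divisible by $Q-1$, by Lemma \ref{values}, and so is the number of solutions outside $X$. Hence $n_c$ is divisible by
\[
\operatorname{lcm}\left(\frac{q-1}\Lambda,\frac{q-1}{Q+1}\right)=\frac{q-1}A.
\]
But $n_c\le(q-Q)/p^k<(q-1)/A$, so $n_c=0$. Thus $f$ vanishes on $X$. By the definition of $X$, this means that $X$ is empty.
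\end{pf}

Lemma \ref{purity} allows us to take $\Lambda=\Lambda(q)$, and (2) follows.

For (3) we bound the pure divisors that are not semiprimitive. Aoki \cite{aoki} showed that there are only finitely many for a given order of $p$. We need an explicit bound, and start from his character criterion for purity.

\begin{lem}\label{bound}
Let $N\mid q-1$ be pure and not semiprimitive, with $\omega$ distinct prime factors. Then $\omega+1\le12n$ and $N\le(12n)^{6n}$.
\end{lem}
\begin{pf}
The subgroup of $\zZ_N^*$ generated by $p$ has order at most $n$ and does not contain $-1$. So there are at least $\varphi(N)/(2n)$ odd characters $\theta$ modulo $N$ with $\theta(p)=1$. Multiply \eqref{pure} by such a $\theta(a)$ and sum over $a$. This shows that the left side of \eqref{bern} vanishes, so $\theta^*(\ell)=1$ for some prime $\ell\mid N$.

For each prime $\ell\mid N$, write $N=\ell^{e_\ell}N_\ell$ with $\ell\nmid N_\ell$, and let $o_\ell$ be the order of $\ell$ modulo $N_\ell$. If $\theta^*(\ell)=1$, then the conductor of $\theta$ divides $N_\ell$, and $\theta$ is trivial on the units that are congruent to a power of $\ell$ modulo $N_\ell$. These units form a subgroup of order $\varphi(\ell^{e_\ell})o_\ell$. At most half of the characters trivial on a subgroup are odd, so counting gives
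\[
\frac1n\le\sum_{\ell\mid N}\frac1{\varphi(\ell^{e_\ell})\,o_\ell}.
\]
Now $N\le\ell^{e_\ell+o_\ell}\le\ell^{2e_\ell o_\ell}$ and $\varphi(\ell^{e_\ell})\geq e_\ell(\ell-1)$. Hence
\[
\log N\le2n\sum_{\ell\mid N}\frac{\log\ell}{\ell-1}.
\]

Put $v=\omega+1$. By the inequality $\sum_{\ell\le v}(\log\ell)/\ell<\log v$ of \cite{rs}, the primes $\ell\le v$ contribute at most $2\log v$ to the last sum. Each larger prime contributes at most $(\log v)/(v-1)$, and there are at most $v-1$ of them. Thus $N\le v^{6n}$. On the other hand $N\geq v!\geq v^{v/2}$. So $v\le12n$, and both claims follow.
\end{pf}

\begin{lem}\label{large}
Suppose that $p\geq(48n)^{6n}$. Then every nonzero exponent of $g,g^2,\dots,g^{p-2}$ has semiprimitive order.
\end{lem}
\begin{pf}
Suppose not. Among the orders of these exponents, choose one, say $N$, that is not semiprimitive and is as large as possible. Then no proper multiple of $N$ is the order of one of these exponents. By Lemma \ref{purity}, $N$ is pure. If it has $\omega$ distinct prime factors, Lemma \ref{bound} gives
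\begin{equation}\label{small}
2^{\omega+1}N\le(48n)^{6n}\le p.
\end{equation}

For each prime power $\ell^e$ exactly dividing $N$, let $b_\ell$ be the largest divisor of $q-1$ that is not divisible by $\ell^e$. For a set $S$ of prime factors of $N$, put $b_S=\sum_{\ell\in S}b_\ell$. Define
\[
(\Delta h)[z]=\sum_S(-1)^{\omega-|S|}h[z+b_S].
\]
The operator $\Delta$ multiplies $x^j$ by $\prod_\ell(\ga^{jb_\ell}-1)$, and this factor is nonzero exactly when $N$ divides the order of $j$. By the choice of $N$, the functions $\Delta g^r$, $0\le r\le p-2$, all have period $N$, and one of them is nonzero at some integer $z_0$.

For $z\equiv z_0\pmod N$, define $\mu_z:\ef_p\to\ef_p$ by
\[
\mu_z(c)=\sum_{S:\ g[z+b_S]=c}(-1)^{\omega-|S|}.
\]
Then $\sum_c\mu_z(c)c^r=(\Delta g^r)[z]$. So $\mu_{z_0}\neq0$, and $\mu_z-\mu_{z_0}$ is orthogonal to all polynomials of degree at most $p-2$. Only the constant functions on $\ef_p$ have this property. As $\mu_z-\mu_{z_0}$ is nonzero at no more than $2^{\omega+1}<p$ points, we get $\mu_z=\mu_{z_0}$.

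Choose $c$ with $\mu_{z_0}(c)\ne0$. For each of the $(q-1)/N$ elements $z\equiv z_0\pmod N$ of $\zZ_{q-1}$, there is a set $S$ with $g[z+b_S]=c$. Hence $g$ takes the value $c$ at least $(q-1)/(2^\omega N)$ times on $\ef_q^*$. By Lemma \ref{values}, applied to $g$, it takes no value there more than
\[
(Q-1)\left(\frac Qp+1\right)<\frac{2(q-1)}p
\]
times. Therefore $p<2^{\omega+1}N$, contrary to \eqref{small}.
\end{pf}

Now let $p\geq(48n)^{6n}$, and fix a component $g$. Let $\Lambda$ be the least common multiple of those orders of exponents of $g$ and $g^2$ that do not divide $Q+1$. By Lemma \ref{large} and \eqref{semi}, we have $\gcd(\Lambda,Q+1)\le2$. Lemma \ref{period}, applied to the hyper-bent function $g$ with $k=1$, shows that $g$ has period $Q+1$. Hence so does $f$. This gives (3), and Theorem \ref{main} is proved. \hfill$\Box$

\medskip
\noindent{\it Remark:} If $n=2$ and $j$ has pure order, then $j\equiv s(j)\equiv0\pmod{p-1}$, so the order of $j$ divides $p+1$. Thus $A(p^2)=1$, and the hyper-bent functions on $\ef_{p^2}$ are of Dillon type for every $p\geq11$.

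\medskip
The construction for Theorem \ref{exotic} rests on the following criterion. It also gives a proof of Theorem \ref{known} for odd $p$.

\begin{lem}\label{suff}
Let $n$ be even, and let $g:\ef_q\to\ef_p$ satisfy $g(0)=0$ and $W_g(0)=Q$. Write $\zeta^{g}=\sum_j\alpha_jT^j$ on $\ef_q^*$. If every $j\neq0$ with $\alpha_j\ne0$ has pure order, then $g$ is hyper-bent.
\end{lem}
\begin{pf}
The hypotheses are inherited by $g(x^t)$, so it is enough to show that $g$ is bent. We have $\alpha_0=1/(Q+1)$. For $b\neq0$ it follows that
\[
W_g(b)=\frac Q{Q+1}+\sum_{j\ne0}\alpha_jG(T^j)T^{-j}(b).
\]
For $j\neq0$ we have $\nu(\alpha_j)>0$, since $\zeta^{g(x)}\equiv1\pmod\PP$ for all $x$. If $\alpha_j\neq0$, then $\nu(G(T^j))=M$ by \eqref{stick}. So $\nu(W_g(b))=M$, and $\beta_b=W_g(b)/Q$ is a nonzero element of $\zZ[\zeta]$. The same is true for $b=0$.

By the inequality of arithmetic and geometric means, the average of $|\sigma(\beta_b)|^2$ over $\sigma\in\textup{Gal}(\qQ(\zeta)/\qQ)$ is at least $1$, with equality only if every term is $1$. By Parseval's identity, the average of $|\sigma(\beta_b)|^2$ over $b$ equals $1$ for each $\sigma$. Hence $|\beta_b|=1$ for all $b$.
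\end{pf}

\noindent{\bf Proof of Theorem \ref{exotic}:} The prime $p$ is a primitive root modulo $5^e$. Put $a=2\cdot5^e$. Then $Q\equiv-1\pmod{5^e}$ and $Q\equiv1\pmod4$. So $Q+1$ is an odd multiple of $a$, and $2a\mid q-1$.

We first check that $N=4\cdot5^i$ is pure for $1\le i\le e$. The powers of $p$ modulo $N$ are the units congruent to $1$ modulo $4$. Fix an odd integer $c$. The sum of $\{t/N\}-\frac12$ over all residues $t$ modulo $N$ with $t\equiv c\pmod4$ is $\{c/4\}-\frac12$. Since $5\equiv1\pmod4$, the terms with $5\mid t$ have the same sum. The terms with $5\nmid t$ therefore sum to zero, which is \eqref{pure}.

Choose distinct $c_1,c_2\in\ef_p^k$, put $f(0)=0$, and set
\[
f[z]=\begin{cases}c_1,&z\equiv0\text{ or }a+4\pmod{2a},\\ c_2,&z\equiv a\text{ or }4\pmod{2a}.\end{cases}
\]
This defines $f$ on a union of cosets of $\ef_Q^*$, and uses each of $c_1,c_2$ exactly $(Q-1)(Q+1)/a$ times. From $p^k\le a-1\le Q$ we get $p^k\mid Q$ and $(Q+1)/a\le Q/p^k$. We can thus give $f$ a constant value on each remaining coset in such a way that every nonzero value is taken $(Q-1)Q/p^k$ times in all. Then $W_g(0)=Q$ for each component $g$ of $f$.

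Let $F=\zeta^g$. It has period $2(Q+1)$, so $F=F_++F_-$, where
\[
F_\pm[z]=\tfrac12\big(F[z]\pm F[z+Q+1]\big)
\]
and $F_+$ has period $Q+1$. The function $F_-$ is a constant multiple of $\delta_0-\delta_a-\delta_4+\delta_{a+4}$, where $\delta_c$ is the indicator of the class of $c$ modulo $2a$. Its Fourier coefficient at a $2a$-th root of unity $\xi$ is a multiple of $(1-\xi^a)(1-\xi^4)$. This vanishes unless $\xi$ has order $4\cdot5^i$ with $i\geq1$.

So every nontrivial character occurring in $F$ has pure order, and $f$ is hyper-bent by Lemma \ref{suff}. It is not of Dillon type, since $f[0]=c_1$ and $f[Q+1]=c_2$. \hfill$\Box$

\section{Conclusion}
For each degree $n$, we have determined all hyper-bent functions on $\ef_{p^n}$ outside an explicit finite set of characteristics. There are none if $n$ is odd, and there are only those of Dillon type if $n$ is even. Theorem \ref{exotic} shows that the set of exceptional characteristics cannot be chosen independently of $n$.

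Two ranges are not settled here. For $11\le p<(48n)^{6n}$ we have decided the existence question, but we have a classification only when $p^k\geq A(q)$. It would be interesting to know the true growth of the threshold for $p$. For $p\le7$, and in particular for the binary functions of \cite{yg}, Lemma \ref{purity} does not apply and we make no claim. Some restriction on $p$ is needed in Theorem \ref{main}(1), since $x^2$ is hyper-bent on $\ef_3$ and on $\ef_5$.

\end{document}
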